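\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Ambro's semiampleness criterion]
{A short proof of Ambro's semiampleness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Ambro's criterion for the rationality and semiampleness
of a real divisor directly from Kawamata--Viehweg vanishing.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a short, self-contained proof of the following theorem
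of Ambro (\cite{Amb}, Theorem 0.1). The ground field $k$ is
algebraically closed, of characteristic zero.

\begin{thm}\label{main}
Let $B$ and $D$ be $\R$-divisors on a proper nonsingular variety $X$,
both supported on one simple normal crossings divisor. Suppose that:
\begin{itemize}
\item[(1)] $D$ is nef, and there is $r\in\Q$ for which $rD-(K_X+B)$
is nef and big.
\item[(2)] All coefficients of $B$ are less than $1$.
\item[(3)] $H^0(X,\lceil jD-B\rceil)\subseteq H^0(X,\lfloor jD\rfloor)$
for all integers $j\ge 1$.
\end{itemize}
Then some positive integer multiple of $D$ is integral and base point free.
\end{thm}

We prove it in its general form (\cite{Amb}, Theorem 2.1), which allows
a base, a singular variety, and a pair that is not Kawamata log terminal.
This is Theorem~\ref{crit} below.

The proof in \cite{Amb} has two layers. The lower one, quoted there, is
Kawamata's extension to real divisors (\cite{Kaw}, Theorem 3) of
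Shokurov's nonvanishing theorem \cite{Sho}. It is proved by the X-method,
that is, by creating a divisor of discrepancy $-1$ and lifting sections
from it. The upper layer runs the X-method again, on the round offs of
the multiples of $D$. Fujino's treatment of the case where $D$ is Cartier
(\cite{Fuj}, Theorem 2.1) has the same two layers.

We assume no nonvanishing or base point free theorem. Apart from general
facts on divisors and resolutions, we use only Kawamata--Viehweg
vanishing and Dirichlet's approximation theorem. There are three
simplifications.
\begin{itemize}
\item Sections are lifted only once, in Theorem~\ref{key}(b). That
statement takes an effective divisor $F$ as input, and we apply it to a
divisor coming from the base, to a divisor with a point of high
multiplicity, and to the fixed part of a system in $|mD|$. The first two
choices give nonvanishing. The third gives the criterion.
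\item The induction sees only the numerical class of $D$, and it produces
sections of arbitrary Cartier divisors numerically close to large
multiples of $D$. Thus we never have to move $D$ into general position,
or to compare round offs on different varieties.
\item We read the saturation condition (3) as an implication: if
$M\sim jD$ and $(X,B-M)$ is Kawamata log terminal, then $M\ge 0$. This
is visibly birational, and the proof needs no b-divisors, characteristic
sequences or Negativity Lemma.
\end{itemize}

The underlying mechanism is still that of Kawamata and Shokurov
\cite{KMM}. The distinction between $D\equiv 0$ and $D\not\equiv 0$ is
Shokurov's \cite{Sho}. Theorem~\ref{key}(a) is a form of Kawamata's
nonvanishing, and one-sided Diophantine approximation is used to obtain
rationality in \cite{Kaw} and \cite{Amb}. The parallel between the proofs
of nonvanishing and of freeness is well known (\cite{Kaw2}, Section 7);
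for Cartier divisors, the two are handled in one induction in
\cite{Qlog}, by means of stronger vanishing theorems. Lifting sections of
integral approximations of a real divisor is also a theme of \cite{CL}.
Our contribution is the reduction of both layers to Theorem~\ref{key},
and its short proof.

Section 1 fixes notation and recalls the standard tools. Section 2
contains the induction, and Section 3 deduces the criterion.

\section{Preliminary}

\subsection{Divisors}

Varieties are irreducible and come with a proper morphism $\pi$ to a
variety $S$. Except in the statement of Theorem~\ref{crit}, $S$ is affine.
The words \emph{nef}, \emph{ample} and \emph{big} are relative to $S$,
bigness being tested on the generic fiber over the image of $\pi$. The
real vector space $N^1(X/S)$ of numerical classes is finite dimensional.
If $X$ is projective over $S$, ampleness is an open condition in it, and
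the sum of an ample class and a nef class is ample.

A \emph{resolution} is a proper birational morphism $\mu\colon Y\to X$
with $Y$ nonsingular. If $M$ is an effective $\R$-Cartier divisor, then
$\mu^*M$ is effective, with support $\mu^{-1}(\Supp M)$. For a prime
divisor $E\subset Y$ and any $\R$-Cartier divisor $M$, we write
$\mult_E M$ for the coefficient of $E$ in $\mu^*M$. We call $E$ a prime
divisor \emph{over} $X$, with \emph{center} $\mu(E)$. We abbreviate simple
normal crossings to \emph{snc}.

\begin{lem}[Kodaira; cf.\ \cite{KMM}, Corollary 0-3-6]\label{kod}
Let $A$ be a nef and big $\R$-Cartier divisor on a normal variety $X$.
There are a resolution $\mu\colon Y\to X$, with $Y$ projective over $S$,
and an $\R$-divisor $G\ge 0$ on $Y$ such that $\mu^*A-\epsilon G$ is
ample for $0<\epsilon\le 1$. One can arrange that $G$, the exceptional
divisors, and the strict transforms of finitely many given divisors are
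supported on one snc divisor.
\end{lem}

\begin{thm}[Kawamata--Viehweg; \cite{KMM}, Theorem 1-2-3]\label{kv}
Let $X$ be nonsingular and projective over $S$. Let $L$ be a Cartier
divisor and $\Delta$ an $\R$-divisor with snc support. If
$L-(K_X+\Delta)$ is ample, then $H^q(X,L-\lfloor\Delta\rfloor)=0$ for $q>0$.
\end{thm}

The case of real $\Delta$ follows from the rational one, by increasing
the coefficients slightly.

\subsection{Log pairs}\label{pairs}

A \emph{log pair} $(X,B)$ consists of a normal variety and an
$\R$-divisor, possibly with negative coefficients, such that $K_X+B$ is
$\R$-Cartier. On a resolution $\mu\colon Y\to X$, define $B_Y$ by
$K_Y+B_Y=\mu^*(K_X+B)$. The pair is \emph{Kawamata log terminal} (klt) if
all coefficients of all $B_Y$ are $<1$, and \emph{log canonical} if they
are $\le 1$. The closed set where it is not klt is $\LCS(X,B)$. If $X$ is
nonsingular and $B$ has snc support, both conditions can be checked on
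the coefficients of $B$ itself.

For an $\R$-Cartier divisor $L$, put
\begin{align*}
|L|&=\{M=(a)+L;\ a\in k(X)^\times,\ M\ge 0\},\\
|L|_B&=\{M=(a)+L;\ a\in k(X)^\times,\ (X,B-M)\text{ is klt}\}.
\end{align*}
Members of $|L|_B$ need not be effective. We use the following properties.
\begin{itemize}
\item[(P1)] Pull back to a resolution identifies $|L|$ with $|\mu^*L|$,
and $|L|_B$ with $|\mu^*L|_{B_Y}$.
\item[(P2)] If $X$ is nonsingular and $B'\ge B$, then
$|L|_{B'}\subseteq |L|_B$.
\item[(P3)] If $X$ is nonsingular, $B$ has snc support and $L$ is
Cartier, then $M=(a)+L$ belongs to $|L|_B$ if and only if
$M\ge\lfloor B\rfloor$. In particular, $|L|_B\ne\emptyset$ if and only if
$H^0(X,L-\lfloor B\rfloor)\ne 0$.
\end{itemize}
The first two are immediate. For (P3), if the coefficients of $B-M$ are
$<1$, then $M\ge\lfloor B\rfloor$, since $M$ is integral. Conversely,
$M\ge\lfloor B\rfloor$ gives $B-M\le\{B\}$, and $(X,\{B\})$ is klt.

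To compare with \cite{Amb}, recall that a non-zero global section of the
sheaf denoted there by $\cO_X(\lceil\bA(X,B)+\overline{L}\rceil)$ is a
rational function $a$ with $(a)+\lceil\mu^*L-B_Y\rceil\ge 0$ on every
resolution. This says that the coefficients of $B_Y-\mu^*((a)+L)$ are
always $<1$, that is, $(a)+L\in |L|_B$.

\subsection{Approximations}

Let $D$ be a nef $\R$-Cartier divisor on $X$. An \emph{approximation} of
$D$ is a sequence $(L_i)$ of Cartier divisors such that
$$
L_i-t_iD\to 0\ \text{ in } N^1(X/S),\ \text{ for some real numbers }
t_i\to+\infty .
$$
Approximations pull back to resolutions and restrict to subvarieties.
They have the following property.
\begin{itemize}
\item[(P4)] If $tD-N$ is ample for some $t$, then $L_i-N$ is ample for
$i\gg 0$.
\end{itemize}
Indeed, $L_i-N=(tD-N)+(L_i-t_iD)+(t_i-t)D$, where the second term tends to
zero and the third is eventually nef.

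\begin{lem}[cf.\ \cite{Kaw}]\label{dir}
Let $x\in\R^d$, and let $\lambda$ be a linear form on $\R^d$. There are
positive integers $j_i\to\infty$ and points $n_i\in\Z^d$ such that
$\delta_i=j_ix-n_i$ tends to zero and $\lambda(\delta_i)\le 0$ for all $i$.
\end{lem}

\begin{proof}
Dirichlet's theorem gives such a sequence, apart from the sign condition.
If $\lambda(\delta_i)\le 0$ infinitely often, take a subsequence.
Otherwise, pass to a subsequence along which $\lambda(\delta_i)$ decreases
and $j_{i+1}\ge 2j_i$, and use the differences $j_{i+1}-j_i$ and
$n_{i+1}-n_i$.
\end{proof}

\section{Nonvanishing}

\begin{thm}\label{key}
Let $(X,B)$ be a log pair and $D$ a nef $\R$-Cartier divisor such that
$A=rD-(K_X+B)$ is nef and big for some $r\in\R$.
\begin{itemize}
\item[(a)] If $(X,B)$ is klt, then for every approximation $(L_i)$ of $D$
we have $|L_i|_B\ne\emptyset$ for $i\gg 0$.
\item[(b)] Let $F\ge 0$ be an $\R$-Cartier divisor such that
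$tD-(K_X+B+F)$ is nef for some $t\ge r$. Suppose that $\Supp F$ is
disjoint from $\LCS(X,B)$ and contains a point at which $(X,B+F)$ is not
log canonical. Then there is a prime divisor $E$ over $X$, with center in
$\Supp F$, with the following property. For every approximation $(L_i)$
of $D$ and $i\gg 0$, some $M\in|L_i|_B$ has $\mult_E M=0$.
\end{itemize}
\end{thm}

\begin{proof}
We use induction on $n=\dim X$. If $n=0$, then (a) is trivial and (b) is
vacuous. Let $n\ge 1$. By Lemma~\ref{kod} and (P1), we may assume that $X$
is nonsingular and projective over $S$, that $A-G$ is ample for some
$G\ge 0$, and that an snc divisor $\Sigma$ supports $B$, $G$ and, in (b),
also $F$. Let $\cP$ be the set of components of $\Sigma$ whose coefficient
in $B$ is $<1$. After scaling $G$ down, their coefficients in $B+G$ are
$<1$ as well.

\smallskip
{\em Step 1}. We prove (b), using (a) in dimension $n-1$. Consider the
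segment
$$
B_s=(1-s)(B+G)+s(B+F),\qquad 0\le s\le 1 .
$$
Then $B_s\ge B$, and $tD-(K_X+B_s)$ is ample for $s<1$. The components of
$\Sigma$ outside $\cP$ lie in $\LCS(X,B)$, so they do not meet $\Supp F$.
Since $(X,B+F)$ is not log canonical at some point of $\Supp F$, some
member of $\cP$ has coefficient $>1$ in $B_1$.

Let $s$ be the first value at which a member $E$ of $\cP$ has coefficient
$1$ in $B_s$. Then $0<s<1$. The coefficient of $E$ has increased along the
segment, so $E\subseteq\Supp F$. If other members of $\cP$ have coefficient
$1$ in $B_s$, lower these coefficients slightly. We obtain a divisor
$E+C\ge B$ supported on $\Sigma$, with $E\not\subseteq\Supp C$, such that
$$
tD-(K_X+E+C)\ \text{ is ample},
$$
and every component of $C$ which meets $E$ has coefficient $<1$. The
coefficient of $E$ in $\lfloor B\rfloor$ is $\le 0$, hence
$\lfloor C\rfloor\ge\lfloor B\rfloor$.

Let $(L_i)$ be an approximation of $D$, and let $i\gg 0$. By (P4) and
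Theorem~\ref{kv}, $H^1(X,L_i-\lfloor C\rfloor-E)=0$. Thus the restriction map
$$
H^0(X,L_i-\lfloor C\rfloor)\to H^0(E,L_i|_E-\lfloor C|_E\rfloor)
$$
is surjective. The pair $(E,C|_E)$ is klt with snc support, and
$tD|_E-(K_E+C|_E)$ is ample by adjunction. By (a) on $E$ and (P3), the
target is non-zero. So there is $M\sim L_i$ with $M\ge\lfloor C\rfloor$ and
$\mult_E M=\mult_E\lfloor C\rfloor=0$. Since
$\lfloor C\rfloor\ge\lfloor B\rfloor$, we have $M\in|L_i|_B$ by (P3).

\smallskip
{\em Step 2}. We prove (a). By (P2), we may replace $B$ by $B+G$ and assume
that $A$ is ample. If some $F$ satisfies the hypotheses of (b), we are done
by Step 1. We find such an $F$ in the first two cases below, and argue
directly in the third.

Suppose that $\pi(X)$ is not a point. Choose a regular function $g$ on $S$
which vanishes at some but not all points of $\pi(X)$. The divisor
$(\pi^*g)$ is effective, non-zero and numerically trivial. Any large
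multiple of it serves as $F$, with $t=r$.

Suppose that $\pi(X)$ is a point and $D\not\equiv 0$. Then
$D\cdot A^{n-1}>0$, because $D$ is nef and is positive on some curve, and
every curve is a component of a complete intersection of ample divisors.
Hence $(A+uD)^n\ge uD\cdot A^{n-1}>(n+1)^n$ for some $u>0$. Choose an ample
$\Q$-divisor $H$ such that $A+uD-H$ is ample and $H^n>(n+1)^n$, and a point
$x\notin\Supp B$. For $l$ large and divisible, $h^0(lH)$ is asymptotic to
$l^nH^n/n!$, while the number of conditions for vanishing to order $l(n+1)$
at $x$ is asymptotic to $l^n(n+1)^n/n!$. So there is an effective
$F\sim_\Q H$ of multiplicity at least $n+1$ at $x$. Blowing up $x$ shows that
$(X,B+F)$ is not log canonical there. Thus $F$ serves, with $t=r+u$.

Finally, suppose that $\pi(X)$ is a point and $D\equiv 0$. Then $-(K_X+B)$
is ample and $L_i\to 0$ numerically. By Riemann--Roch, the Euler
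characteristic is a polynomial function of the numerical class. With (P4)
and Theorem~\ref{kv}, this gives, for $i\gg 0$,
$$
h^0(L_i-\lfloor B\rfloor)=\chi(L_i-\lfloor B\rfloor)\longrightarrow
\chi(-\lfloor B\rfloor)=h^0(-\lfloor B\rfloor).
$$
The limit is positive, since $-\lfloor B\rfloor\ge 0$. We conclude by (P3).
\end{proof}

\section{The semiampleness criterion}

\begin{thm}[\cite{Amb}, Theorem 2.1]\label{crit}
Let $\pi\colon X\to S$ be a proper morphism of varieties, $(X,B)$ a log
pair, and $D$ an $\R$-Cartier divisor which is nef over $S$. Suppose that:
\begin{itemize}
\item[(i)] There is $r\in\Q$ for which $rD-(K_X+B)$ is nef and big over $S$.
\item[(ii)] There is an integer $I\ge 1$ such that, for all positive
multiples $j$ of $I$,
$$
\pi_*\cO_X(\lceil\bA(X,B)+j\overline{D}\rceil)\subseteq\pi_*\cO_X(jD).
$$
\item[(iii)] Each $P\in\LCS(X,B)$ lies outside the support of some divisor
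$q(a)+D$, with $q\in\Q$ and $a\in k(X)^\times$, which is effective near
$\pi^{-1}(\pi(P))$.
\end{itemize}
Then $mD$ is Cartier and $\pi$-free for some integer $m\ge 1$.
\end{thm}

\begin{proof}
{\em Step 1}. Using a finite affine cover, we may assume that $S$ is affine.
By \S\ref{pairs}, hypothesis (ii) becomes
\begin{equation}\label{sat}
|jD|_B\subseteq|jD|\quad\text{for all positive multiples $j$ of $I$}.
\end{equation}
Let $Z\subseteq X$ be the intersection of the supports of all members of all
the systems $|jD|$, $j\ge 1$; if there are none, $Z=X$. If $Z\ne X$, then
by the Noetherian property, after passing to a common multiple, we can write
\begin{equation}\label{base}
Z=\Supp M_1\cap\dots\cap\Supp M_p,\qquad M_l=(a_l)+mD\in|mD| .
\end{equation}
Outside $\Supp M_l$ we have $mD=-(a_l)$. So if $Z=\emptyset$, then $mD$ is
Cartier and generated by $a_1,\dots,a_p$. It remains to show that $Z$ is empty.

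Let $P,q,a$ be as in (iii), and choose an integer $j\ge 1$ with $jq\in\Z$.
Then $a^{jq}$ is a section of $\pi_*\cO_X(jD)$ near $\pi(P)$. After
multiplication by a regular function on $S$ which is non-zero at $\pi(P)$,
it becomes a global section. This gives a member of $|jD|$ avoiding $P$. Hence
\begin{equation}\label{disj}
Z\cap\LCS(X,B)=\emptyset .
\end{equation}
Passing to a resolution replaces $Z$ by its preimage, and preserves (i),
\eqref{sat} and \eqref{disj}. So we may assume that $X$ is nonsingular and
that an snc divisor $\Sigma$ supports $B$ and $D$.

\smallskip
{\em Step 2}. Let $V$ be the real vector space spanned by the components of
$\Sigma$, and let $\lambda$ be any linear form on $V$. Lemma~\ref{dir},
applied to $ID$, gives multiples $j_i\to\infty$ of $I$ and integral divisors
$L_i\in V$ with
$$
\delta_i=j_iD-L_i\to 0,\qquad \lambda(\delta_i)\le 0 .
$$
In particular, $(L_i)$ is an approximation of $D$. We claim that, for $i\gg 0$,
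\begin{equation}\label{shift}
M\in|L_i|_B\ \Longrightarrow\ M+\delta_i\in|j_iD| .
\end{equation}
Indeed, (P3) gives $B-(M+\delta_i)\le\{B\}-\delta_i$. The right hand side is
supported on $\Sigma$, with coefficients $<1$ for $i\gg 0$. Therefore
$M+\delta_i\in|j_iD|_B$, and \eqref{sat} applies.

\smallskip
{\em Step 3}. Suppose that $Z=X$. Then $(X,B)$ is klt by \eqref{disj}.
Theorem~\ref{key}(a) and \eqref{shift}, with $\lambda=0$, give a member of
some $|j_iD|$, a contradiction. So $Z\ne X$, and \eqref{base} holds.

Suppose that $Z\ne\emptyset$. Choose a resolution $\mu\colon Y\to X$ on which
$a_1,\dots,a_p$ generate an invertible sheaf $\cO_Y(H)$, and put
$F=m\mu^*D-H$. Then
$$
\mu^*M_l=F+((a_l)+H),
$$
and the divisors $(a_l)+H$ are effective, without common points. It follows
that $H$ is nef, that $F\ge 0$, and that $\Supp F=\mu^{-1}(Z)$. This set is
non-empty, and it is disjoint from $\LCS(Y,B_Y)$ by \eqref{disj}. For
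$c\gg 0$, the divisor $B_Y+cF$ has a coefficient $>1$ along a component of
$F$, and
$$
(r+cm)\mu^*D-(K_Y+B_Y+cF)=\mu^*(rD-K_X-B)+cH
$$
is nef. So Theorem~\ref{key}(b) applies to $(Y,B_Y)$, $\mu^*D$ and $cF$. It
gives a prime divisor $E$ over $X$ with center in $Z$.

Now choose $(L_i)$ as in Step 2, with $\lambda=\mult_E$. By the property of
$E$ and (P1), for $i\gg 0$ there is $M\in|L_i|_B$ with $\mult_E M=0$. By
\eqref{shift}, $M+\delta_i$ is a member of $|j_iD|$, and
$$
\mult_E(M+\delta_i)=\lambda(\delta_i)\le 0 .
$$
But every member of $|j_iD|$ is effective and contains $Z$ in its support, so
it has positive multiplicity along $E$. This contradiction shows that
$Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{crit} with $S$ a point and $I=1$. Hypothesis (i) is (1),
and (iii) is vacuous by (2). If $(a)+jD\in|jD|_B$, then the coefficients of
$B-jD-(a)$ are $<1$, that is, $(a)+\lceil jD-B\rceil\ge 0$. By (3), we get
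$(a)+jD\ge 0$. This proves (ii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{Qlog} F.~Ambro, \emph{Quasi-log varieties},
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem{Amb} F.~Ambro, \emph{A semiampleness criterion},
J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 445--466.
Statements are numbered as in arXiv:math/0411472.

\bibitem{CL} P.~Cascini and V.~Lazi\'c, \emph{New outlook on the Minimal
Model Program, I}, Duke Math. J. \textbf{161} (2012), 2415--2467.

\bibitem{Fuj} O.~Fujino, \emph{Basepoint-free theorems: saturation,
b-divisors, and canonical bundle formula}, Algebra Number Theory
\textbf{6} (2012), 797--823; arXiv:math/0508554.

\bibitem{Kaw} Y.~Kawamata, \emph{The Zariski decomposition of log-canonical
divisors}, Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math.
\textbf{46}, Part 1, Amer. Math. Soc., 1987, 425--433.

\bibitem{Kaw2} Y.~Kawamata, \emph{Finite generation of a canonical ring},
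arXiv:0804.3151.

\bibitem{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to
the minimal model problem}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure
Math. \textbf{10}, North-Holland, 1987, 283--360.

\bibitem{Sho} V.~V.~Shokurov, \emph{A nonvanishing theorem},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{49} (1985), 635--651.

\end{thebibliography}

\end{document}
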